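\documentclass[10pt]{amsart}
\newtheorem*{result}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ep}{\varepsilon}
\begin{document}
\title{Hooks and smoothness of $K$-orbit closures for $U(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short and complete proof of McGovern's pattern avoidance
criterion for a $GL_p\times GL_q$-orbit in the flag variety of $GL_{p+q}$
to have smooth, or rationally smooth, closure. One count of hooks reduces
the eight bad patterns to two cases.
\end{abstract}
\maketitle

\section{Introduction}
The group $K=GL(p,\C)\times GL(q,\C)$ has finitely many orbits on the flag
variety of $G=GL(p+q,\C)$, indexed by strings called clans \cite{MO,Y}.
McGovern \cite{M} showed that an orbit closure is smooth if its clan avoids
eight patterns, and is not even rationally smooth otherwise. His argument
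applies a criterion of Springer \cite{Sp} at a closed orbit, obtained by
changing the numbers in the clan to signs. Its main step is a count in the
closure order, to be made for each of the eight patterns inside an
arbitrary clan, and this step is left to the reader. Woo and Wyser
\cite{WW} gave another proof for clans avoiding $(1,2,1,2)$, whose orbit
closures are Richardson varieties, using the known singular loci of such
varieties. Chen, Fan, Xiong, and Yao \cite{CFXY} have also recovered that
case.

Here we keep McGovern's strategy, but replace the eight counts by one
identity, valid for every clan. To each pair of equal numbers we attach a
hook. The same hooks measure the dimension of the orbit and supply
reflections for Springer's criterion, so that the criterion is violated as
soon as we find one extra reflection. The pattern $(1,2,1,2)$ gives one by
pulling two hooks apart; the other seven all give one, in the same way,
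outside every hook. The rest of the clan never has to be examined. We quote
only the parametrization of the orbits and Springer's criterion. No
description of the closure order, dimension formula, or fact about Schubert
or Richardson varieties is assumed.

The easier half of the proof, for clans avoiding the patterns, follows
\cite{M}. The lemma below restates in terms of hooks some known closure
relations \cite{RS,W} and Yamamoto's dimension formula \cite{Y}; we prove
it directly. Counting hooks is a familiar way to find the dimension of the
orbit of a partial permutation matrix under triangular row and column
operations; see \cite{BC} for a connection between such orbits and clans.

\section{Preliminaries}
Put $n=p+q$ and write $\C^n=P_+\oplus P_-$, with $\dim P_+=p$ and
$\dim P_-=q$. Then $K=GL(P_+)\times GL(P_-)$ is the fixed group of the
involution $\theta$ given by conjugation by the map equal to $\pm1$ on
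$P_\pm$. The flag variety of $K$ has dimension
$d_{p,q}=\binom p2+\binom q2$.

A {\sl clan} is a string $\gamma=(c_1,\ldots,c_n)$ of signs and natural
numbers, taken up to renaming the numbers, in which each number that
appears does so twice and the plus signs outnumber the minus signs by
$p-q$. It {\sl includes} a pattern if some subsequence equals that pattern
up to renaming, and {\sl avoids} it otherwise. An {\sl arc} of $\gamma$ is
a pair $(s,t)$ with $s<t$ and $c_s=c_t\in{\mathbb N}$. A {\sl crossing} is
a pair of arcs forming the pattern $(1,2,1,2)$. A {\sl signing} of $\gamma$
is a clan $\ep=(\ep_1,\ldots,\ep_n)$ obtained by putting opposite signs at
the two ends of every arc. The order of the two signs may be chosen
independently for each arc.

Given a signing $\ep$, choose a basis $e_1,\ldots,e_n$ of $\C^n$ with
$e_i\in P_{\ep_i}$, and write matrices in this basis, with matrix units
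$E_{ij}=e_i\otimes e_j^*$. The upper triangular elements of $K$ form a
Borel subgroup $B_K$, of codimension $d_{p,q}$. For a nilpotent matrix $M$
let $F(M)$ be the flag $V_1\subset\cdots\subset V_n$ in which $V_k$ is
spanned by the first $k$ columns of $1+M$. Then $bF(M)=F(bMb^{-1})$ for
$b\in B_K$. By \cite{MO,Y}, the $K$-orbits of flags correspond bijectively
to clans, and for any signing of $\gamma$ its orbit is
$$
\OO_\gamma=K\cdot F(A),\qquad A=\sum_{\text{arcs }(s,t)}E_{ts}.
$$
(The representative in \cite{Y} has columns $e_s\pm e_t$ in place of our
$e_s+e_t$ and $e_t$, which gives the same orbit.) An orbit is closed just
when its clan has no arcs. We write $X_\gamma$ for the closure of
$\OO_\gamma$ and set $\ell(\gamma)=\dim\OO_\gamma-d_{p,q}$.

Let $\OO_\ep$ be a closed orbit in $X_\gamma$. If $i<j$ and
$\ep_i\ne\ep_j$, let $\ep^{ij}$ be the clan obtained from $\ep$ by turning
these two signs into an arc; this is the action of the noncompact
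reflection $(i,j)$. Let $S(\ep)$ be the set of such pairs $(i,j)$ with
$\OO_{\ep^{ij}}\subset X_\gamma$. {\sl Springer's condition} is that
$$
|S(\ep)|\le\ell(\gamma)\quad\text{for every closed orbit }
\OO_\ep\subset X_\gamma.
$$
His criterion states that this condition holds whenever $X_\gamma$ is
rationally smooth (\cite[3.2, 3.3]{Sp}; see also \cite{Br,MT}).

Now fix a signing $\ep$ of $\gamma$. The {\sl hook} of an arc $(s,t)$
consists of the pair $(s,t)$ together with, for each $k$ strictly between
$s$ and $t$, whichever of the pairs $(s,k)$ and $(k,t)$ joins opposite
signs of $\ep$. It has $t-s$ elements. Let $H(\ep)$ be the union of the
hooks of all the arcs.

\begin{lemma}
Let $\ep$ be a signing of $\gamma$.
\begin{enumerate}
\item[(a)] We have $\OO_\ep\subset X_\gamma$. If $(s,t)$ is an arc,
$s\le i<j\le t$, $\ep_i=\ep_s$, and $\ep_j=\ep_t$, then $(i,j)\in S(\ep)$.
In particular $H(\ep)\subset S(\ep)$.
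\item[(b)] If $\ep$ puts $+$ at the left end of every arc, then
$|H(\ep)|=\ell(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $Z$ of nilpotent $M$ with $F(M)\in X_\gamma$ is closed, is
stable under conjugation by $B_K$, and contains $A$. Diagonal matrices
rescale the terms of $A$ independently, so $Z$ contains $0$ and $E_{ts}$.
In particular $\OO_\ep=K\cdot F(0)\subset X_\gamma$. For small $z\ne0$
there is $b\in B_K$ with $be_t=e_j+ze_t$ and $e_s^*b^{-1}=e_i^*+ze_s^*$,
since $j\le t$, $s\le i$, and the two requirements concern different
factors of $K$. As $z\to0$ the matrix $bE_{ts}b^{-1}$ tends to $E_{ji}$.
Hence $X_\gamma$ contains $K\cdot F(E_{ji})=\OO_{\ep^{ij}}$.

(b) Here $A$ lies in the span $U$ of the $E_{ji}$ with $\ep_i=+$ and
$\ep_j=-$. As $1+A$ acts trivially on $P_-$ and on $\C^n/P_-$, the flags
$F(A)$ and $F(0)$ induce the same flags on these two spaces. So the
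stabilizer of $F(A)$ in $K$ lies in $B_K$, and
$\ell(\gamma)=\dim B_K\cdot F(A)$.

For $M,M'\in U$ we have $(1+M')^{-1}(1+M)=1+M-M'$. Thus $F(M)=F(M')$ just
when $M-M'$ lies in the upper triangular part $U_0$ of $U$, and
$\ell(\gamma)$ is the dimension of the $B_K$-orbit of $A$ in $U/U_0$. The
tangent space to this orbit is spanned by the $[E_{kl},A]$ with $k\le l$
and $\ep_k=\ep_l$. The nonzero ones are, for each arc $(s,t)$,
$$
[E_{kt},A]=E_{ks}\quad(k\le t,\ \ep_k=-),\qquad
[E_{sk},A]=-E_{tk}\quad(k\ge s,\ \ep_k=+).
$$
Discarding those in $U_0$ leaves, up to sign, exactly the $E_{ji}$ with
$(i,j)\in H(\ep)$.
\end{proof}

Finally we recall the derived functor orbits. Write
$(p,q)=\sum_{k=1}^r(p_k,q_k)$, with nonzero pairs of nonnegative integers
as summands. Consider the partial flags whose $k$th member is the sum of a
subspace of $P_+$ of dimension $p_1+\cdots+p_k$ and a subspace of $P_-$ of
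dimension $q_1+\cdots+q_k$. They have $\theta$-stable stabilizers and form
one closed $K$-orbit, of dimension $d_{p,q}-\sum d_{p_k,q_k}$. The complete
flags refining them form a bundle $Y$ over this orbit, whose fiber is a
product of flag varieties of total dimension $\sum(d_{p_k,q_k}+p_kq_k)$.
So $Y$ is closed, smooth, and irreducible, and
\begin{equation}\label{dimY}
\dim Y=d_{p,q}+\sum p_kq_k.
\end{equation}
The dense $K$-orbit in such a $Y$ is called a {\sl derived functor orbit}.

\section{Main result}
We can now prove the theorem of \cite{M}.

\begin{result}
The closure of $\OO_\gamma$ fails Springer's condition, and so is not
rationally smooth, whenever $\gamma$ includes any of
\begin{gather*}
(1,2,1,2),\quad(1,+,-,1),\quad(1,-,+,1),\quad(1,+,2,2,1),\quad(1,-,2,2,1),\\
(1,2,2,+,1),\quad(1,2,2,-,1),\quad(1,2,2,3,3,1).
\end{gather*}
If $\gamma$ avoids all eight patterns, then $\OO_\gamma$ is a derived
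functor orbit and has smooth closure. Thus smoothness, rational smoothness,
and Springer's condition are equivalent for these orbit closures.
\end{result}

\begin{proof}
We first count $H(\ep)$ for an arbitrary signing $\ep$. A pair $(i,j)$ can
lie only in the hook of an arc $(i,t)$ with $t\ge j$, or in that of an arc
$(s,j)$ with $s\le i$. It lies in two different hooks just when both arcs
exist, $s<i<j<t$, and $\ep_s=\ep_i$. Such pairs therefore correspond
bijectively to the crossings whose two left ends have the same sign. If
there are $c(\ep)$ of these crossings, then
\begin{equation}\label{count}
|H(\ep)|=\sum_{\text{arcs }(s,t)}(t-s)-c(\ep).
\end{equation}
For the signing in part (b) of the lemma, every crossing is counted.
Comparing $\ep$ with that signing, we get
\begin{equation}\label{key}
|H(\ep)|=\ell(\gamma)+
\#\{\text{crossings whose left ends have opposite signs in }\ep\}.
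\end{equation}

If $\gamma$ includes $(1,2,1,2)$, choose a signing with opposite signs at
the left ends of some crossing. Then $|S(\ep)|\ge|H(\ep)|>\ell(\gamma)$, by
part (a) of the lemma and \eqref{key}.

The other seven patterns are exactly those of the form
$(1,\alpha,\beta,1)$, where each of $\alpha,\beta$ is a sign or an arc,
$\alpha$ lies wholly to the left of $\beta$, and $\alpha,\beta$ are not two
equal signs. Suppose that $\gamma$ includes such a pattern, with outer arc
$(s,t)$, and pick a position $i$ of $\alpha$ and a position $j$ of $\beta$.
Since $\alpha,\beta$ are not two equal signs, there is a signing with
$\ep_i\ne\ep_j$, and we may sign the outer arc so that $\ep_s=\ep_i$ and
$\ep_t=\ep_j$. Then $(i,j)\in S(\ep)$ by part (a). But $(i,j)$ lies in no
hook: an arc starting at $i$ must be $\alpha$, which ends before $j$, and
an arc ending at $j$ must be $\beta$, which starts after $i$. Hence
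$|S(\ep)|>|H(\ep)|\ge\ell(\gamma)$. This proves the first assertion.

Now let $\gamma$ avoid all eight patterns. As no arcs cross, $\gamma$
splits into consecutive blocks, each either a single sign or an outermost
arc with everything it encloses. The string strictly inside any arc splits
in the same way. If that string has two or more blocks, they are all equal
signs, since no pattern $(1,\alpha,\beta,1)$ occurs. Working inward, we see
that every block of $\gamma$ has the form
$$
(1,2,\ldots,a,\pm,\ldots,\pm,a,\ldots,2,1),
$$
with $a\ge0$ arcs around $m\ge0$ equal signs. Let $p_k,q_k$ be the numbers
of plus and minus signs that a signing puts in the $k$th block, and form
the corresponding variety $Y$. For the block displayed these numbers are
$a$ and $a+m$ in some order, so the lengths $t-s$ of its arcs add up to
$$
(m+1)+(m+3)+\cdots+(m+2a-1)=a(a+m)=p_kq_k.
$$
By \eqref{dimY}, \eqref{count}, and \eqref{key} we have
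$\dim\OO_\gamma=\dim Y$. Since no arc leaves its block, the $h$th member of
$F(A)$ is spanned by $e_1,\ldots,e_h$ whenever a block ends at $h$, so
$\OO_\gamma\subset Y$. Therefore $X_\gamma=Y$, which proves the second
assertion. The last one follows, since smoothness implies rational
smoothness and rational smoothness implies Springer's condition.
\end{proof}

The signing does have to be adapted to the pattern. For $\gamma=(1,+,-,1)$
we have $\ell(\gamma)=3$, and the proof chooses $\ep=(+,+,-,-)$, for which
$|S(\ep)|=4$. The other signing $(-,+,-,+)$, which is the one prescribed in
the arXiv version of \cite{M}, has $|S(\ep)|=3$ and does not detect the
singularity. Indeed, its fourth pair of opposite signs, $(2,3)$, is
excluded because $V_2$ meets $P_+$ nontrivially for every flag in
$X_\gamma$ but for no flag in $\OO_{(-,1,1,+)}$.

\end{document}
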